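\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Homotopically invisible flat minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an open Riemann surface and $n\geq 3$. The conformal minimal immersions $M\to\R^n$ form a level set of a period map, which degenerates at the flat immersions. Forstneri\v c and L\'arusson found the weak homotopy type of the nonflat part of this space. We settle the question whether the flat immersions change it: they do not. The inclusion of the space of \emph{all} conformal minimal immersions in the space of smooth immersions is a weak homotopy equivalence, and the flux is a Serre fibration on the whole space. When $M$ is a punctured compact surface, we show that the complete immersions of finite total curvature have the same weak homotopy type. For $n=3$ this remains true if only families of bounded total curvature are allowed. The main tool is a non-smooth cross section of the period map, modeled on the one that Agrachev, Boarotto and Lerario built for the subriemannian endpoint map.
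\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spaces of minimal surfaces and flat immersions}
Let $M$ be a connected open Riemann surface and let $n\geq3$. We fix a nowhere vanishing holomorphic $1$-form $\theta$ on $M$, write $\langle z,z'\rangle=\sum_j z_jz'_j$ for the bilinear product of $\C^n$, and consider the punctured null quadric
\[
\A=\{z\in\C^n\setminus\{0\}\,|\,\langle z,z\rangle=0\}.
\]
A \emph{null form} is a form $\Phi=f\theta$ with $f:M\to\A$ holomorphic. We denote by $\cN$ the space of null forms, with the compact-open topology, and we often identify $\Phi$ with $f$. The \emph{period map} is
\[
\Pi:\cN\to H^1(M,\C^n),\qquad \Pi(\Phi)(C)=\int_C\Phi .
\]
Its target carries the topology of convergence on each cycle.

A map $u:M\to\R^n$ is a conformal minimal immersion exactly when $2\partial u$ is a null form. If $\cM$ is the space of these immersions and $x_0\in M$, then $u\mapsto(u(x_0),2\partial u)$ is a homeomorphism
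\begin{equation}\label{eq:weier}
\cM\cong\R^n\times(\re\Pi)^{-1}(0).
\end{equation}
The class $\im\Pi(2\partial u)$ is the \emph{flux} of $u$.

The immersion $u$ is \emph{flat} if its image lies in a plane, that is, if $f(M)\subset\C\xi$ for some $\xi\in\A$. It is \emph{full} if $f(M)$ spans $\C^n$. At a flat immersion all first-order variations of the periods lie in the hyperplane $T_\xi\A$. So flat immersions are critical points of $\Pi$ as soon as $M$ is not simply connected, and the implicit function theorem cannot be used there to control periods. Away from them the topology of $\cM$ is known.

\begin{thmi}[Forstneri\v c and L\'arusson \cite{FL}]
The map $u\mapsto 2\partial u/\theta$ is a weak homotopy equivalence from the space $\cM_{\mathrm{nf}}$ of nonflat conformal minimal immersions to the space $C(M,\A)$ of continuous maps.
\end{thmi}

Alarc\'on, Forstneri\v c and L\'opez then showed that the inclusion $\cM_{\mathrm{nf}}\subset\cM$ is a bijection on path components \cite{AFLo}. This left open whether it is a weak homotopy equivalence, that is, whether the parametric h-principle for minimal surfaces holds without a nondegeneracy assumption. To our knowledge the question has not been answered since. The difficulty is that a family may approach the flat locus in an arbitrary way, while the differential of $\Pi$ degenerates.

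\subsection{Invisibility of flat immersions}
Let $\Imm$ be the space of smooth immersions $M\to\R^n$, with the weak $C^\infty$ topology. Our main result answers the question affirmatively.

\begin{thm}[Invisibility]\label{thm:main}
For every open Riemann surface $M$ and every $n\geq3$, the inclusions
\[
\cM_{\mathrm{nf}}\subset\cM\subset\Imm
\]
are weak homotopy equivalences. The flux map $\cM\to H^1(M,\R^n)$ is a Serre fibration, and the first assertion remains true for the minimal immersions with any prescribed flux.
\end{thm}

Zero flux corresponds to the real parts of holomorphic null curves in $\C^n$, so these are covered too. Theorem \ref{thm:main} comes from the following property of the period map.

\begin{thm}[Serre fibration property]\label{thm:serre}
Let $P\subset\R^d$ be compact, and let $\Phi:P\to\cN$ and $c:P\times[0,1]\to H^1(M,\C^n)$ be continuous, with $c_{p,0}=\Pi(\Phi_p)$. Then there is a homotopy $\Phi_{p,t}\in\cN$ such that
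\[
\Phi_{p,0}=\Phi_p,\qquad \Pi(\Phi_{p,t})=c_{p,t},\qquad \Phi_{p,t}\text{ is full for }t>0 .
\]
\end{thm}

The idea of the proof is taken from subriemannian geometry. Agrachev, Boarotto and Lerario \cite{ABL} consider critical points of the endpoint map at which the Hessian has infinite positive and negative index. Near such a point they build a continuous, non-smooth \emph{cross section}. It is made of variations concentrated on a short interval, scaled so that the first-order term is negligible and the second-order term supplies the missing direction. They deduce a Serre fibration property, and conclude that these critical points are ``homotopically invisible''.

One step of this scheme fails for holomorphic maps. In \cite{ABL} the first-order term is made negligible by shrinking the support together with the size of the variation, and a holomorphic variation has no support to shrink. We fix instead a space of variations of large finite dimension, on which the second-order term is almost diagonal. We then move the variation inside this space, continuously in the parameter, so that it stays almost in the kernel of the first-order term.

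\subsection{Complete surfaces of finite total curvature}
The cross section is polynomial, so it can be used for algebraic minimal surfaces. We call $M$ \emph{affine} if it is a compact Riemann surface of genus $g$ with $s\geq1$ punctures.

\begin{thm}\label{thm:ftc}
Let $M$ be affine and $n\geq3$. Let $X\subset\cM$ be any subspace which contains all complete nonflat immersions of finite total curvature. Then $X\subset\Imm$ is a weak homotopy equivalence.
\end{thm}

This applies to the complete immersions of finite total curvature. Since they are proper \cite{JM}, it also applies to the space of proper conformal minimal immersions.

Along a compact family in $X$ the total curvature may be unbounded. In $\R^3$ we can avoid this. Let $\cF_m\subset\cM$ be the finite-dimensional space of complete immersions whose total curvature is at most $m$ in absolute value.

\begin{thm}[Stable topology]\label{thm:stable}
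Let $M$ be affine, $n=3$ and $k\geq0$. Every map $(D^k,S^{k-1})\to(\Imm,\cF_m)$ is homotopic, relative to $S^{k-1}$, to a map into $\cF_{m'}$ for some $m'$. Hence
\[
\varinjlim_m\pi_k(\cF_m)=\pi_k(\Imm).
\]
\end{thm}

Here $\Imm$ has $2^b$ components, where $b=2g+s-1$, and each has the weak homotopy type of $SO(3)\times(\Omega S^3)^b$. In particular, two complete conformal minimal immersions $M\to\R^3$ of finite total curvature are regularly homotopic if and only if they are joined by a path in some $\cF_m$. We obtain no estimate for $m'$.

\begin{remark}
The control of periods by Mergelyan approximation along curves, and the induction over an exhaustion, come from work of Alarc\'on, Forstneri\v c and L\'opez; see \cite{AF} and the book \cite{book}. On the nonflat part, the fibration property of the flux and the h-principle for complete immersions are due to Alarc\'on and L\'arusson \cite{AL}. Approximation of a single immersion by immersions of finite total curvature is proved in \cite{ALo}. The result closest to Theorem \ref{thm:ftc} is \cite{AFLa}, where the space of complete nonflat immersions of finite total curvature is shown to be weakly equivalent to the space of algebraic null forms. As far as we know, the homotopy type of these two spaces had not been determined. Theorem \ref{thm:stable} is in the spirit of Segal's theorem on rational functions \cite{Segal}, and its proof uses a theorem of Teleman \cite{Teleman}. Our proofs do not depend on the earlier h-principles for minimal surfaces.
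\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the classical tools and a general position lemma. The cross section is built in Section \ref{sec:cross}. Theorems \ref{thm:serre} and \ref{thm:main} are deduced from it in Section \ref{sec:serre}. Section \ref{sec:appl} treats finite total curvature and proves Theorems \ref{thm:ftc} and \ref{thm:stable}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two classical h-principles}\label{sec:classical}
The group $SO(n,\C)$ acts transitively on $\A$. By the parametric Oka--Grauert principle \cite[Chapter 5]{Fbook}, the inclusion $\cN\subset C(M,\A)$ is a weak homotopy equivalence.

Let $\mathbf V\subset\C^n$ be the set of vectors whose real and imaginary parts are linearly independent. By the Smale--Hirsch theorem \cite{Hirsch,Gromov}, the map $u\mapsto2\partial u/\theta$ is a weak homotopy equivalence $\Imm\to C(M,\mathbf V)$. The inclusion $\A\subset\mathbf V$ is a homotopy equivalence, since both spaces retract onto the Stiefel manifold of orthonormal $2$-frames.

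\subsection{Null rotations}
Given $\eta\in\A$, choose $e\in\C^n$ with $\langle e,\eta\rangle=0$ and $\langle e,e\rangle=1$. This is possible because $n\geq3$. The formula $Nz=\langle z,\eta\rangle e-\langle z,e\rangle\eta$ defines a skew-symmetric matrix with
\[
N^2z=-\langle z,\eta\rangle\eta,\qquad N^3=0 .
\]
For $h\in\cO(M)$, the matrix $\exp(hN)=I+hN+\frac12h^2N^2$ takes values in $SO(n,\C)$, and so it acts on $\cN$.

The quadric $\A$ is irreducible and spans $\C^n$. We can therefore fix $r=2n-1$ vectors $\eta_1,\dots,\eta_r\in\A$, any $n$ of which are independent. Let $N_1,\dots,N_r$ be corresponding matrices. A vector $z\neq0$ is orthogonal to at most $n-1$ of the $\eta_a$, hence
\begin{equation}\label{eq:span}
\operatorname{span}\{N_1^2z,\dots,N_r^2z\}=\C^n\qquad\text{for all }z\neq0 .
\end{equation}
Property \eqref{eq:span} plays the role that the failure of the Goh condition has in \cite{ABL}.

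\subsection{Runge sets, graphs and weights}\label{sec:runge}
A compact set $S\subset M$ is \emph{Runge} if $M\setminus S$ has no relatively compact component. For a subpolyhedron this means that $H_1(S)\to H_1(M)$ is injective. By the Bishop--Mergelyan theorem \cite{Bishop}, a continuous function on a Runge set which is holomorphic in the interior is a uniform limit of functions in $\cO(M)$.

By a \emph{graph} we mean a finite embedded graph $\Gamma\subset M$ with smooth edges. A \emph{weight} on $\Gamma$ is a complex measure $m\,ds$, where $s$ is arclength and $m$ is bounded and has finitely many discontinuities. Each cycle $C$ of $\Gamma$ gives a weight, namely $f\mapsto\int_Cf\theta$.

The sublevel sets of a strongly subharmonic Morse exhaustion function with distinct critical values give an exhaustion $K_0\subset K_1\subset\cdots$ of $M$ by smoothly bounded Runge sets. We arrange that $K_0$ is a disc and that $K_{j+1}$ is obtained from $K_j$ by attaching at most one handle, of index $0$ or $1$. Fix an arc $J$ in the interior of $K_0$. Let $\Gamma_j$ be the union of a spine of $K_j$ containing $J$ and of the core of the handle, prolonged inside $K_j$ until it meets the spine. Then $\Gamma_j\cap K_j$ is a deformation retract of $K_j$. Both $\Gamma_j$ and $K_j\cup\Gamma_j$ are deformation retracts of $K_{j+1}$, so they are Runge.

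\subsection{Approximate kernels}
The kernels of a continuous family of linear maps need not contain a continuous unit vector, because the rank may jump. An approximate kernel is enough for us.

\begin{lemma}\label{lem:kernel}
Let $P\subset\R^d$ be compact and $P_+\subset P$ relatively open. Let $\Lambda:P\to\operatorname{Hom}(\R^N,\R^q)$ and $\rho:P_+\to(0,\infty)$ be continuous, with $N>q+d$. Then there is a continuous family of surjective linear maps $\Lambda'_p$, $p\in P_+$, with $\|\Lambda'_p-\Lambda_p\|<\rho(p)$. There is also a continuous map $v:P_+\to S^{N-1}$ with $|\Lambda_pv_p|<\rho(p)$.
\end{lemma}

\begin{proof}
The set $P_+$ is closed in the open set $O=\R^d\setminus(P\setminus P_+)$. Extend $\Lambda$ and $\rho>0$ continuously to $O$. The matrices of rank less than $q$ form finitely many submanifolds of codimension at least $N-q+1>d$. By transversality, there is a smooth $\Lambda'$ on $O$ which avoids them and satisfies $\|\Lambda'-\Lambda\|<\rho$. Its kernel is a vector bundle of rank $N-q>d$ over a $d$-manifold, so it has a unit section $v$.
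\end{proof}

\section{Null forms: the cross section}\label{sec:cross}

Let $K\subset M$ be a smoothly bounded compact set, possibly empty. Let $\Gamma$ be a graph such that $\Gamma$ and $K\cup\Gamma$ are Runge. Let $\mu_j=m_j\,ds$, $j=1,\dots,l$, be weights on $\Gamma$, divided in two groups:
\begin{itemize}
\item the \emph{inner} weights, $j\leq l'$, are supported in $K$ and are linearly independent;
\item the \emph{outer} weights, $j>l'$, have linearly independent restrictions to $\Gamma\setminus K$.
\end{itemize}
We put
\[
L(f)=\Big(\int f\,d\mu_1,\dots,\int f\,d\mu_l\Big)\in(\C^n)^l .
\]
For a tuple $h=(h_{ia})$ of $lr$ functions we write, with a fixed order of the factors,
\[
T(h)=\prod_{i=1}^l\prod_{a=1}^r\exp(h_{ia}N_a).
\]
The next proposition is the core of the paper. It makes no assumption of nonflatness.

\begin{prop}\label{prop:cross}
Let $\cR\subset\cO(M)$ be a dense linear subspace, $P\subset\R^d$ a compact set, $f:P\to\cN$ a continuous map and $\epsilon,\tau_0>0$. There are a finite-dimensional subspace $E\subset\cR$ and $\delta>0$ with the following property. Suppose that
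\begin{itemize}
\item $\tilde f:P\to\cN$ is continuous and $|\tilde f_p-f_p|<\delta$ on $K\cup\Gamma$;
\item $w:P\to(\C^n)^l$ is continuous, $|w|\leq\tau_0^2$, and the inner components of $w$ vanish.
\end{itemize}
Then there is a continuous map $h:P\to E^{lr}$ such that:
\begin{enumerate}
\item[(a)] $L(T(h_p)\tilde f_p)=L(\tilde f_p)+w_p$;
\item[(b)] $h_p=0$ whenever $w_p=0$;
\item[(c)] $|T(h_p)\tilde f_p-\tilde f_p|<\epsilon$ on $K$.
\end{enumerate}
\end{prop}

The proof is completed in Section \ref{sec:proof}, after we have chosen the variations and estimated their effect.

\subsection{Concentrated variations}
By the independence assumptions, we can choose points $x_1,\dots,x_l$ in the interiors of edges of $\Gamma$, at which all the $m_j$ are continuous, such that $x_i\notin K$ for $i>l'$ and the two matrices
\[
(m_j(x_i))_{i,j\leq l'},\qquad (m_j(x_i))_{i,j>l'}
\]
are invertible. Write $i\sim j$ if $i$ and $j$ are both inner or both outer. Define a linear map $V_p:\C^{lr}\to(\C^n)^l$ by
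\[
(V_p\lambda)_j=\sum_{i\sim j}m_j(x_i)\sum_{a=1}^r\lambda_{ia}N_a^2f_p(x_i).
\]
By \eqref{eq:span}, $V_p$ is onto. Its right inverse $B_p=V_p^*(V_pV_p^*)^{-1}$ is continuous in $p$, so $\|B_p\|\leq\beta$ for some constant $\beta$.

Let $q=2nl(lr+1)$ be the real dimension of the space of complex affine maps $\C^{lr}\to(\C^n)^l$, and fix $N>q+d$. Choose pairwise disjoint short arcs $I_{ia}\subset\Gamma$ near $x_i$, which do not meet $K$ when $i$ is outer. On each of them choose continuous compactly supported functions $\varphi_{iak}$, $k=1,\dots,N$, such that
\begin{equation}\label{eq:orth}
\int\varphi_{iak}\,\varphi_{iak'}\,ds=0,\qquad
\int\varphi_{iak}\,\overline{\varphi_{iak'}}\,ds=\delta_{kk'} .
\end{equation}
One can take $(e_{2k-1}+\sqrt{-1}\,e_{2k})/\sqrt2$, where $e_1,\dots,e_{2N}$ are real and orthonormal. We extend the inner functions by zero to $\Gamma$, and the outer ones by zero to $K\cup\Gamma$.

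Our variations are
\begin{equation}\label{eq:var}
h_{ia}=\tau\kappa_iH_{ia},\qquad
H_{ia}=\sum_{k=1}^Nv_k\big(\psi^+_{iak}+\lambda_{ia}\psi^-_{iak}\big).
\end{equation}
Here $\kappa_i=1$ for outer $i$, and $\kappa_i=\kappa\in(0,1]$ for inner $i$. The functions $\psi^+_{iak}$ and $\psi^-_{iak}$ will be approximations of $\varphi_{iak}$ and $\overline{\varphi_{iak}}$. The variables range over the compact set
\begin{equation}\label{eq:range}
p\in P,\qquad 0\leq\tau\leq\tau_0,\qquad v\in S^{N-1}\subset\R^N,\qquad |\lambda|\leq4\beta .
\end{equation}
Since $T(h)$ is a polynomial in $\tau$, we can write
\begin{equation}\label{eq:exp}
L(T(h)f_p)-L(f_p)=\tau\,\Lambda(p,v,\lambda)+\tau^2R(p,\tau,v,\lambda).
\end{equation}
The term $\Lambda$ is linear in $v$ and affine in $\lambda$. The term $R$ is a polynomial in $(\tau,\kappa,v,\lambda)$. Its coefficients depend continuously on the restrictions of $f_p$ and $\psi^\pm_{iak}$ to $\Gamma$, in the uniform norm.

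\subsection{The second-order term}
Let $D$ be the linear map of $(\C^n)^l$ which multiplies the inner components by $\kappa^{-2}$ and fixes the outer ones.

\begin{lemma}\label{lem:second}
The arcs, the number $\kappa$ and the functions $\psi^\pm_{iak}\in\cR$ can be chosen so that, on the set \eqref{eq:range},
\begin{equation}\label{eq:second}
|DR-V_p\lambda|<\tfrac12,\qquad \max_K|T(h)f_p-f_p|<\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
We make four choices, in this order.

\emph{The arcs.} Suppose first that $\psi^+=\varphi$ and $\psi^-=\overline\varphi$. The supports are disjoint, so on $\Gamma$ we have $T(h)=I+\sum(h_{ia}N_a+\frac12h_{ia}^2N_a^2)$. Thus
\[
R_j=\sum_{i,a}\frac{\kappa_i^2}{2}\int_{I_{ia}}H_{ia}^2\,m_j\,N_a^2f_p\,ds .
\]
By \eqref{eq:orth}, $\int H_{ia}^2\,ds=2\lambda_{ia}$ and $\int|H_{ia}|^2ds=1+|\lambda_{ia}|^2$. As the arcs shrink to the points $x_i$, it follows that
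\[
\frac12\int_{I_{ia}}H_{ia}^2\,m_j\,N_a^2f_p\,ds\longrightarrow\lambda_{ia}\,m_j(x_i)\,N_a^2f_p(x_i),
\]
uniformly on \eqref{eq:range}.

Let $R^{\rm in}$ denote the inner components of $R$ when $\kappa=1$ and the outer functions are replaced by zero. Let $R^{\rm out}$ denote the outer components of $R$ when the inner functions are replaced by zero. We fix the arcs so short that
\begin{equation}\label{eq:two}
|R^{\rm in}-(V_p\lambda)^{\rm in}|<\tfrac14,\qquad
|R^{\rm out}-(V_p\lambda)^{\rm out}|<\tfrac14 .
\end{equation}

\emph{The inner functions.} Since $\Gamma$ is Runge, we can replace the inner $\psi^\pm$ by elements of $\cR$ which are so close to them on $\Gamma$ that \eqref{eq:two} still holds. The outer functions vanish on $K$, so they do not affect the inner components of $L$. Hence, for every $\kappa\in(0,1]$, the inner components of $DR$ equal $R^{\rm in}(p,\kappa\tau,v,\lambda)$, and they satisfy the first inequality in \eqref{eq:two}.

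\emph{The number $\kappa$.} As $\kappa\to0$, the outer components of $DR$ tend to $R^{\rm out}$ and $T(h)$ tends to the identity on $K$. Both limits are uniform on \eqref{eq:range}. We fix $\kappa$ so small that \eqref{eq:second} holds.

\emph{The outer functions.} These are continuous on the Runge set $K\cup\Gamma$ and vanish on $K$. We replace them by elements of $\cR$ which are so close to them on $K\cup\Gamma$ that the strict inequalities \eqref{eq:second} persist.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cross}}\label{sec:proof}
Let $E$ be the span of the functions $\psi^\pm_{iak}$. Choose $\delta>0$ so that \eqref{eq:second} remains true, with the same $V_p$, when $f$ is replaced by any $\tilde f$ as in the statement. From now on $\Lambda$ and $R$ refer to $\tilde f$. Set
\[
\tau_p=|w_p|^{1/2},\qquad P_+=\{p\in P\,|\,\tau_p>0\}.
\]

We first make the first-order term negligible. For each $p$, the map $v\mapsto D\Lambda(p,v,\cdot)$ is real linear from $\R^N$ to a space of dimension $q$. By Lemma \ref{lem:kernel}, there is a continuous $v:P_+\to S^{N-1}$ such that
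\begin{equation}\label{eq:first}
|D\Lambda(p,v_p,\lambda)|\leq\tfrac12\tau_p\qquad\text{for }|\lambda|\leq4\beta .
\end{equation}

For $p\in P_+$ we look for $\lambda$ in the form $B_p\zeta$, with $|\zeta|\leq4$. Note that $Dw_p=w_p$. By \eqref{eq:exp}, condition (a) is equivalent to
\begin{equation}\label{eq:fix}
\zeta=\frac{w_p}{|w_p|}-G_p(\zeta),
\end{equation}
where
\[
G_p(\zeta)=\frac{D\Lambda(p,v_p,B_p\zeta)}{\tau_p}+DR(p,\tau_p,v_p,B_p\zeta)-\zeta .
\]
The map $G_p$ is holomorphic. By \eqref{eq:second} and \eqref{eq:first}, $|G_p|\leq1$ for $|\zeta|\leq4$. Cauchy's estimate gives $\|dG_p\|\leq\frac12$ for $|\zeta|\leq2$. So the right-hand side of \eqref{eq:fix} is a $\frac12$-contraction of the closed ball of radius $2$ into itself. Its fixed point $\zeta_p$ depends continuously on $p\in P_+$.

Define $h_p$ by \eqref{eq:var} with the values $(\tau_p,v_p,B_p\zeta_p)$ if $p\in P_+$, and set $h_p=0$ otherwise. In the finite-dimensional space $E^{lr}$ we have $\|h_p\|\leq C\tau_p$. Hence $h$ is continuous on all of $P$, although $v_p$ and $\zeta_p$ need not have limits at the boundary of $P_+$. Properties (a) and (b) hold by construction, and (c) follows from \eqref{eq:second}. \qed

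\section{The Serre fibration property}\label{sec:serre}

\begin{proof}[Proof of Theorem \ref{thm:serre}]
Write $\Phi_p=f_p\theta$. The parameter space is now $P'=P\times[0,1]$.

To obtain full forms we prescribe some moments along the arc $J$. Fix $N_0>2n+d+1$ and put
\[
Y(f)=\Big(\int_Js^kf\,ds\Big)_{k=1,\dots,N_0}\in(\C^n)^{N_0}=\operatorname{Hom}(\R^{N_0},\R^{2n}).
\]
Apply the first part of Lemma \ref{lem:kernel} on $P\times(0,1]$, with $\rho=t$. We get a continuous family $Y_{p,t}$ such that $Y_{p,0}=Y(f_p)$ and such that the entries of $Y_{p,t}$ span $\C^n$ for $t>0$. The entries of $Y(f)$ lie in the span of $f(M)$. So any $f$ with $Y(f)=Y_{p,t}$ and $t>0$ is full.

We construct continuous maps $f^j:P'\to\cN$, $j\geq0$, such that
\begin{equation}\label{eq:ind}
f^j_{p,0}=f_p,\qquad Y(f^j_{p,t})=Y_{p,t},\qquad \Pi(f^j_{p,t}\theta)=c_{p,t}\ \text{ on }H_1(K_j).
\end{equation}
For $j=0$, apply Proposition \ref{prop:cross} to the family $(p,t)\mapsto f_p$, with $K=\emptyset$, $\Gamma=J$, the weights $s^kds$ and $w_{p,t}=Y_{p,t}-Y(f_p)$.

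Suppose that $f^j$ is given. We use Proposition \ref{prop:cross} with $K=K_j$ and $\Gamma=\Gamma_j$. The inner weights are the $s^kds$ on $J$, together with the weights of a basis of $H_1(\Gamma_j\cap K_j)$. They are independent, because a cycle supported in the arc $J$ is zero. The outer weights, if any, come from completing this basis to a basis of $H_1(\Gamma_j)$. Their restrictions to $\Gamma_j\setminus K_j$ are independent, because a cycle which vanishes there is a cycle of $\Gamma_j\cap K_j$.

Let $w$ be the difference between the prescribed values of these functionals and their values on $f^j$. The inner components of $w$ vanish, and $w=0$ at $t=0$. We obtain $f^{j+1}$ satisfying \eqref{eq:ind}, with $|f^{j+1}-f^j|<\epsilon_j$ on $P'\times K_j$, where we choose
\[
\epsilon_j=2^{-j-2}\min_{i\leq j}\ \min_{P'\times K_i}|f^i|>0 .
\]
The sequence $f^j$ converges uniformly on each $P'\times K_i$. There the limit differs from $f^i$ by at most $\frac12\min|f^i|$, so it does not vanish. The limit is therefore a continuous family of null forms. By \eqref{eq:ind} it has the required properties.
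\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:serre}, $\Pi$ is a Serre fibration. Hence so is $\re\Pi$. By \eqref{eq:weier}, the flux map is the restriction of $\Pi$ over the imaginary classes, up to the factor $\R^n$. So it is a Serre fibration too.

The bases of these fibrations are contractible. Thus every fiber of $\Pi$ or of $\re\Pi$ includes in $\cN$ as a weak homotopy equivalence. By Section \ref{sec:classical}, all the maps in
\[
\cM\longrightarrow\cN\longrightarrow C(M,\A)\longrightarrow C(M,\mathbf V)\longleftarrow\Imm
\]
are weak homotopy equivalences. They commute with the inclusion $\cM\subset\Imm$, which is then a weak homotopy equivalence. The same argument applies to each fiber of the flux.

Finally, let $u:(D^k,S^{k-1})\to(\cM,\cM_{\mathrm{nf}})$ be continuous, with $k\geq0$. Apply Theorem \ref{thm:serre} to $\Phi_p=2\partial u_p$, with $c$ independent of $t$, and integrate keeping the value at $x_0$ fixed. This gives a homotopy of maps of pairs which preserves the flux and lies in $\cM_{\mathrm{nf}}$ for $t>0$. Hence $\cM_{\mathrm{nf}}\subset\cM$ is a weak homotopy equivalence, with or without prescribed flux. \qed

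\section{Applications}\label{sec:appl}

In this section $M$ is affine. We take for $\cR$ the ring of regular functions on $M$, which is dense in $\cO(M)$. A null form is \emph{algebraic} if it is meromorphic at the punctures. A family of algebraic forms has \emph{bounded poles} if its pole orders are bounded; it then lies in a finite-dimensional vector space.

We recall that $u\in\cM$ is complete with finite total curvature if and only if $2\partial u$ is algebraic and has a pole at every puncture \cite{CO}. If the pole orders are $k_1,\dots,k_s$, the total curvature is
\begin{equation}\label{eq:tc}
-2\pi(2g-2+k_1+\dots+k_s).
\end{equation}
In particular $u$ is nonflat when all $k_i\geq3$.

\subsection{Periods of algebraic families}

\begin{lemma}\label{lem:poles}
Let $P\subset\R^d$ be compact and $P_+\subset P$ relatively open. Let $\Theta:P\to\cN$ be continuous, and algebraic with locally bounded poles on $P_+$. Let $c:P\to H^1(M,\C^n)$ be continuous and equal to $\Pi(\Theta)$ outside $P_+$. Then $\Theta$ is homotopic, relative to $P\setminus P_+$, to a family $\Phi$ such that:
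\begin{enumerate}
\item[(i)] $\Pi(\Phi)=c$;
\item[(ii)] for $p\in P_+$, the form $\Phi_p$ is algebraic and has a pole of order at least $3$ at every puncture.
\end{enumerate}
If $\Theta$ has bounded poles on $P_+$, then so does $\Phi$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a spine of $M$ and let $K=\emptyset$. Take the weights given by a basis of $H_1(\Gamma)$, so that $L=\Pi$. Choose $\tau_0$ so that $|c-\Pi(\tilde\Theta)|\leq\tau_0^2$ for every family $\tilde\Theta$ within distance $1$ of $\Theta$ on $\Gamma$. Let $E$ and $\delta\leq1$ be given by Proposition \ref{prop:cross}. There is a bound $B$ for the pole orders of the entries of $T(h)^{-1}$, valid for all $h\in E^{lr}$.

We first perturb $\Theta$ to create poles of order greater than $B+2$. Let $\psi\in\cR$ have a pole at every puncture. Choose continuous functions $\rho_j\geq0$ on $P$ such that the sets $U_j=\{\rho_j>0\}$ form a locally finite cover of $P_+$ by subsets on which $\Theta$ has bounded poles. If the poles are bounded on $P_+$, we use a single function.

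For $p\in U_j$, the forms $\Theta_p$, $N_1\Theta_p$ and $N_1^2\Theta_p$ lie in a fixed finite-dimensional space. At each puncture, the orders of the nonzero elements of this space lie in some interval $[-B_j,B_j]$. Choose increasing integers $\nu_j>2B_j+B+2$ and put
\[
\chi_p=\sum_j\epsilon_j\rho_j(p)\psi^{\nu_j}.
\]
We take the $\epsilon_j>0$ so small that the series converges uniformly on compact subsets of $P\times M$, and is as small as we wish on $P\times\Gamma$.

Let $p\in P_+$, and let $j$ be the largest index with $p\in U_j$. Then $\chi_p$ has a pole of order at least $\nu_j$ at every puncture. Consider
\[
\exp(\chi_pN_1)\Theta_p=\Theta_p+\chi_pN_1\Theta_p+\tfrac12\chi_p^2N_1^2\Theta_p .
\]
If $N_1\Theta_p\equiv0$, this form equals $\Theta_p$. Otherwise its last nonzero term dominates the others at every puncture, and gives a pole of order greater than $B+2$.

Repeat this operation with $N_2,\dots,N_r$. By \eqref{eq:span}, for each $p\in P_+$ at least one of the $r$ steps is of the second kind. We obtain a family $\tilde\Theta$, equal to $\Theta$ outside $P_+$ and $\delta$-close to it on $\Gamma$. On $P_+$ it has poles of order greater than $B+2$ at all punctures.

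Now apply Proposition \ref{prop:cross} with $w=c-\Pi(\tilde\Theta)$, and set $\Phi_p=T(h_p)\tilde\Theta_p$. This gives (i). Since $\tilde\Theta_p=T(h_p)^{-1}\Phi_p$, the choice of $B$ gives (ii). The homotopy is obtained by scaling $h$ and the functions $\chi$ to zero. The last assertion is clear from the construction.
\end{proof}

\subsection{Spinors}\label{sec:spin}
We recall the spinor representation for $n=3$ \cite{KS}. Let $S$ be an algebraic line bundle on $M$, with an algebraic isomorphism from $S^2$ to the canonical bundle. A pair $(a,b)$ of holomorphic sections of $S$ without common zeros gives the null form
\begin{equation}\label{eq:spin}
\big(a^2-b^2,\ \sqrt{-1}\,(a^2+b^2),\ 2ab\big).
\end{equation}
The same formula defines the universal double cover $\C^2\setminus\{0\}\to\A$. By Section \ref{sec:classical}, the path components of $\cN$ correspond to the elements of $H^1(M,\Z/2)$. The forms \eqref{eq:spin} make up the component given by the double cover of square roots of $\theta$ in $S$, and each of them determines $(a,b)$ up to sign.

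Every double cover of $M$ is algebraic. Twisting $S$ by the associated line bundles, we obtain all the components in this way. On an affine curve every line bundle has two regular sections without common zeros. So for $n=3$ \emph{every path component of $\cN$ contains an algebraic form}. This also holds for $n\geq4$: then $\A$ is simply connected, $\cN$ is path connected, and we can add zero coordinates to a form with values in $\C^3$.

\subsection{The homotopy type of the surfaces of finite total curvature}
The first step of the next proof is an explicit case of Forstneri\v c's algebraic approximation of homotopies \cite{F06}.

\begin{lemma}\label{lem:alg}
Let $\Phi:D^k\to\cN$ be continuous. There is a homotopy $\Theta_{p,t}\in\cN$ with $\Theta_{p,0}=\Phi_p$ which, for $t>0$, is algebraic with locally bounded poles.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\Psi_{p,\sigma}=f_{p,\sigma}\theta$, $\sigma\in[0,1]$, be a homotopy in $\cN$. Let $K$ be a Runge set and $\epsilon>0$. We claim that there is a continuous family $W_{p,\sigma}\in SO(n,\cR)$ with bounded poles and $W_{p,0}=I$, such that on $K$
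\begin{equation}\label{eq:W}
|W_{p,\sigma}f_{p,0}-f_{p,\sigma}|<\epsilon,\qquad
|W_{p,1}W_{p,\sigma}^{-1}f_{p,\sigma}-f_{p,1}|<\epsilon .
\end{equation}

Let $K'$ be a compact neighborhood of $K$. For each $f\in\cN$ there is a holomorphic $y:M\to\C^n$ with $\langle f,y\rangle=1$. A partition of unity in the parameters gives a continuous family of holomorphic maps $y_{p,\sigma}$ with $|\langle f_{p,\sigma},y_{p,\sigma}\rangle-1|<\frac12$ on $K'$. For $\sigma'$ close to $\sigma$, write $f=f_{p,\sigma}$, $f'=f_{p,\sigma'}$ and $y=y_{p,\sigma}$, and define on $K'$
\[
A=\frac{(f'-f)\,y^{T}-y\,(f'-f)^{T}}{\langle y,f+f'\rangle},\qquad
\gamma(p,\sigma,\sigma')=(I-A)^{-1}(I+A).
\]
The matrix $A$ is skew-symmetric and uniformly small. Since $\langle f'-f,f'+f\rangle=0$, we have $A(f+f')=f'-f$. Hence $\gamma$ takes values in $SO(n,\C)$, is close to $I$, and maps $f$ to $f'$.

The Lie algebra $\mathfrak{so}(n,\C)$ has a basis of nilpotent matrices $Z_\alpha$. Using coordinates of the second kind near $I$, we write $\gamma=\prod_\alpha\exp(h_\alpha Z_\alpha)$. The functions $h_\alpha$ are holomorphic in the interior of $K'$, continuous in the parameters, and zero when $\sigma'=\sigma$.

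Take a fine subdivision $0=\sigma_0<\dots<\sigma_\ell=1$, and let $\pi_i(\sigma)$ be the point of $[\sigma_{i-1},\sigma_i]$ closest to $\sigma$. The product
\[
\gamma(p,\sigma_{\ell-1},\pi_\ell(\sigma))\cdots\gamma(p,\sigma_0,\pi_1(\sigma))
\]
maps $f_{p,0}$ to $f_{p,\sigma}$. So it makes both left-hand sides of \eqref{eq:W} vanish. By Runge approximation and a partition of unity, we approximate all its coefficients $h_\alpha$ on $K$ by continuous families in a finite-dimensional subspace of $\cR$, vanishing at $\sigma=0$. The exponentials are polynomial, so this gives $W$.

\emph{Step 2.} By Section \ref{sec:spin} and the contractibility of $D^k$, there is a homotopy $\Psi^0$ from a constant algebraic family to $\Phi$. Suppose that $\Psi^j$ is a homotopy from an algebraic family with bounded poles to $\Phi$. Apply Step 1 to it, with $K=K_{j+1}$ and $\epsilon=2^{-j-1}$, and set
\[
\Xi_{p,j+\sigma}=W_{p,\sigma}\Psi^j_{p,0},\qquad
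\Psi^{j+1}_{p,\sigma}=W_{p,1}W_{p,\sigma}^{-1}\Psi^j_{p,\sigma}.
\]
Then $\Psi^{j+1}$ joins the algebraic family $\Xi_{\cdot,j+1}$ to $\Phi$, so the induction continues. By \eqref{eq:W}, $\Psi^{j+1}$ stays within $2^{-j-1}$ of $\Phi$ on $K_{j+1}$.

The family $\Xi$ is continuous on $D^k\times[0,\infty)$, and algebraic with locally bounded poles. For $j\geq1$ we have, on $K_j$,
\[
|\Xi_{p,j+\sigma}-\Phi_p|\leq|\Xi_{p,j+\sigma}-\Psi^j_{p,\sigma}|+|\Psi^j_{p,\sigma}-\Phi_p|<2^{1-j}.
\]
So $\Theta_{p,t}=\Xi_{p,1/t}$ extends continuously to $t=0$, with $\Theta_{p,0}=\Phi_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ftc}]
Let $u:(D^k,S^{k-1})\to(\cM,X)$ be continuous, and let $\Theta$ be given by Lemma \ref{lem:alg} for the family $2\partial u_p$. Apply Lemma \ref{lem:poles} with $P_+=D^k\times(0,1]$ and $c_{p,t}=\Pi(2\partial u_p)$, and integrate. We get a homotopy of $u$ which, for $t>0$, consists of complete nonflat immersions of finite total curvature. It is a homotopy of maps of pairs, and it ends in $X$. Hence $X\subset\cM$ is a weak homotopy equivalence, and Theorem \ref{thm:main} concludes the proof.
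\end{proof}

\subsection{Families of bounded total curvature}
We now assume $n=3$. We use the following result, which is the case $G=SL_2$ of Teleman's description of the group of regular maps from an affine curve to a semisimple group $G$.

\begin{thmi}[Teleman \cite{Teleman}]
Give $SL_2(\cR)$ the direct limit topology of its subsets with bounded poles. Then the inclusion $SL_2(\cR)\to C(M,SL_2(\C))$ is a weak homotopy equivalence.
\end{thmi}

To apply it we must complete a family of spinor pairs to a family of matrices.

\begin{lemma}\label{lem:bezout}
Let $Z$ be a compact semialgebraic subset of a finite-dimensional space of pairs $(a,b)$ of regular sections of $S$. Assume that no pair in $Z$ has a common zero in $M$. Then there are regular sections $a',b'$ of $S^{-1}$, with bounded poles and depending continuously on $(a,b)\in Z$, such that $ab'-ba'=1$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be regular sections which generate $S^{-1}$. We must show that the four elements $ae_i$, $be_i$ generate the unit ideal of $C(Z,\C)\otimes_\C\cR$. Suppose instead that they lie in a prime ideal, and let $\mathfrak p$ be its intersection with $C(Z,\R)$.

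The domain $C(Z,\R)/\mathfrak p$ is totally ordered, and the quotient map preserves maxima and minima \cite[Chapter 5]{GJ}. Let $F$ be the real closure of its field of fractions. The real coordinate functions on $Z$ define a point $z$ with coordinates in $F$. Since $Z$ is closed and semialgebraic, it is defined by an inequality $\max_i\min_jg_{ij}\geq0$ with polynomials $g_{ij}$ \cite[Theorem 2.7.2]{BCR}. The point $z$ satisfies the same inequality.

The equations of $M$, together with the equations $ae_i=be_i=0$ specialized at $z$, have a solution in the residue field of the prime ideal. By the Nullstellensatz they have a solution in the algebraically closed field $F(\sqrt{-1})$. By the Tarski--Seidenberg transfer principle, some pair in $Z$ has a common zero in $M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Theorem \ref{thm:main}, we may assume that the given map $u$ sends $D^k$ into $\cM$. Put $\Phi_p=2\partial u_p$. By \eqref{eq:tc}, this family is algebraic with bounded poles on $S^{k-1}$. We first show that $\Phi$ is homotopic in $\cN$, relative to $S^{k-1}$, to an algebraic family $\Theta$ with bounded poles.

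Write $\Phi_p$ in the form \eqref{eq:spin}, with a continuous family of pairs $(a_p,b_p)$ of sections of a fixed $S$. The squares $a_p^2$ and $b_p^2$ are linear combinations of the components of $\Phi_p$. So for $p\in S^{k-1}$ the pairs lie in the set $\Sigma$ of regular pairs without common zeros whose poles satisfy a fixed bound.

The set $\Sigma$ is semialgebraic. By triangulation, it deformation retracts onto a compact semialgebraic subset $Z$. Inserting this deformation and its reverse in a collar of $S^{k-1}$, we reduce to the case where $(a_p,b_p)\in Z$ for $p\in S^{k-1}$.

Lemma \ref{lem:bezout} gives $(a'_p,b'_p)$ for $p\in S^{k-1}$. The pointwise solutions of $a_pb'-b_pa'=1$ form an affine bundle over $D^k\times M$. Hence $(a'_p,b'_p)$ extends to a family of continuous solutions for $p\in D^k$. Fix also a regular solution $(a_*,b_*,a'_*,b'_*)$ of $ab'-ba'=1$, and set
\[
G_p=\begin{pmatrix}a_p&a'_p\\ b_p&b'_p\end{pmatrix}
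\begin{pmatrix}a_*&a'_*\\ b_*&b'_*\end{pmatrix}^{-1}\in C(M,SL_2(\C)).
\]
This matrix maps $(a_*,b_*)$ to $(a_p,b_p)$. For $p\in S^{k-1}$ it lies in $SL_2(\cR)$ and has bounded poles.

By Teleman's theorem, $G$ is homotopic relative to $S^{k-1}$ to a family $G'$ in $SL_2(\cR)$ with bounded poles. Let $\Theta_p$ be the null form of the pair $G'_p(a_*,b_*)$. Then $\Theta$ is homotopic to $\Phi$, relative to $S^{k-1}$, in $C(M,\A)$. By the Oka--Grauert principle the same is true in $\cN$.

Finally, apply Lemma \ref{lem:poles} to $\Theta$, with $P_+=D^k\setminus S^{k-1}$ and $c=\Pi(\Phi)$. We obtain a family $\Phi'$ in $(\re\Pi)^{-1}(0)$ with bounded poles and with a pole at every puncture. It is homotopic to $\Phi$ in $\cN$, relative to $S^{k-1}$. Since $(\re\Pi)^{-1}(0)\subset\cN$ is a weak homotopy equivalence, this homotopy can be chosen in $(\re\Pi)^{-1}(0)$. Integrating it with the values $u_p(x_0)$ fixed gives a homotopy of $u$ relative to $S^{k-1}$. By \eqref{eq:tc}, it ends in $\cF_{m'}$ for some $m'$.
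\end{proof}

\end{document}
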